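\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\tX}{\widetilde{X}}
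\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\relint}{\operatorname{rel.int}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Gd}{\operatorname{Gd}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Local cohomology of normal $\TT$-varieties]{Local cohomology and Cohen-Macaulay singularities of normal $\TT$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification}: 14B05, 14B15, 14L30, 13H10.\\
{\it Key words}: torus actions, polyhedral divisors, higher direct images, local cohomology, Cohen-Macaulay singularities.}

\begin{abstract}
Liendo expressed the higher direct images of the structure sheaf of a desingularization of a normal affine $\TT$-variety $X$ in terms of its polyhedral divisor. We extend this formula to the local cohomology of these sheaves. This determines their depth, and gives a necessary and sufficient condition for $X$ to be Cohen-Macaulay, in any complexity and any characteristic. As an application we fix the coefficients of a polyhedral divisor on $\PP^1$ and let its points move. Unlike rationality, the Cohen-Macaulay property depends on the points. It fails along the zero set of a single integer polynomial, and with at least five points and in dimension at least five every polynomial occurs. Both bounds are sharp.
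\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic. Let $\TT$ be an $n$-dimensional torus with character lattice $M$. By a $\TT$-variety we mean a normal variety $X$ on which $\TT$ acts effectively. Its complexity is $\dim X-n$.

Altmann and Hausen \cite{AH06} encode an affine $\TT$-variety by a cone $\sigma$, a variety $Y$ whose dimension is the complexity, and a divisor $\DD$ on $Y$ with polyhedral coefficients. See \cite{KKMS73} for complexity at most one, \cite{Dem88} for $n=1$, and \cite{MN25} for positive characteristic.

Suppose for a moment that $\operatorname{char}k=0$, that $Y$ is smooth and that $\DD$ has simple normal crossing support. If $\psi:Z\to X$ is a desingularization, the main theorem of \cite{Lie09}, published in \cite{LS13}, states that
\begin{equation}\label{liendo}
H^0(X,R^q\psi_*\OO_Z)=\bigoplus_{m\in\sigma^\vee\cap M}H^q(Y,\OO_Y(\DD(m)))\,.
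\end{equation}
This decides when $X$ has rational singularities.

For the Cohen-Macaulay property only partial criteria have been available. Watanabe \cite{Wat81} settled the case of positively graded rings, where $n=1$. Rings with a standard multigrading are treated in \cite{Hyr99,CCH08}. Apart from surfaces and toroidal varieties, the criteria in \cite{Lie09,LS13} cover two situations: isolated singularities with $n\geq 2$, and the case where the Altmann-Hausen contraction contracts no divisor. In both, Cohen-Macaulay is equivalent to rational. The lack of a complete characterization is pointed out in \cite[\S 2]{LLM18}, whose main theorems take the Cohen-Macaulay property as a hypothesis.

The paper is organized in three sections. In Section 1 we attach to $\DD$ a system of sheaves on the GIT quotients of $X$. Section 2 contains the main result, Theorem \ref{main}. It computes from this system the cohomology of $R^q\psi_*\OO_Z$ with supports in certain $\TT$-stable closed sets. If the support is all of $X$ we get \eqref{liendo}. If it is a closed orbit we get the depth of every higher direct image, and for $q=0$ a Cohen-Macaulay criterion valid for every affine $\TT$-variety (Theorem \ref{depth}). When $Y$ is a curve or a projective space, the criterion becomes the exactness of explicit complexes of finite dimensional vector spaces (Theorem \ref{curve}). We also reduce the rationality criterion of \cite{Lie09} to finitely many explicit weights (Proposition \ref{finite}).

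One could hope for a simpler Cohen-Macaulay criterion, which like \eqref{liendo} involves only the cohomology groups of individual divisors built from the coefficients of $\DD$. In Section 3 we show that there is none, even for $Y=\PP^1$. The dimensions of such groups do not change when the points of $\DD$ move, while the Cohen-Macaulay property does. Theorem \ref{moduli} determines the dimensions and the numbers of points for which this happens. In dimension at least five it also determines all the loci that arise.

Our complexes are modelled on Ishida's complex for semigroup rings \cite{Ish88}. Mayer-Vietoris arguments for multigraded local cohomology appear in \cite{Hyr99,HW06}. The last construction of Section 3 uses parallel drawings of graphs \cite{Whi96} and von Staudt's geometric arithmetic, in the spirit of \cite{Mne88}.

\section{Preliminaries}

\subsection{Polyhedral divisors}

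Let $N$ be the lattice dual to $M$, let $\sigma\subseteq N_\QQ$ be a pointed polyhedral cone, and put $\sigma^\vee_M=\sigma^\vee\cap M$. A $\sigma$-polyhedron is the Minkowski sum of $\sigma$ and a polytope. Let $Y$ be a normal variety, projective over $Y_0=\spec H^0(Y,\OO_Y)$. A polyhedral divisor $\DD=\sum_D\Delta_D\cdot D$ assigns a $\sigma$-polyhedron to each prime divisor of $Y$, almost always $\sigma$ itself. For $m\in\sigma^\vee$ put
$$\DD(m)=\sum_D\min\langle m,\Delta_D\rangle\cdot D\,.$$
It is \emph{proper} if every $\DD(m)$ is $\QQ$-Cartier and semiample, and is big for interior $m$. It is \emph{smooth} if moreover $Y$ is smooth and the $D$ with $\Delta_D\neq\sigma$ have simple normal crossings. We write $\OO_Y(D)$ for $\OO_Y(\fl{D})$.

\begin{theorem}[{\cite[Theorems 3.1 and 3.4]{AH06}, \cite{MN25}}]
For a proper polyhedral divisor $\DD$ let
$$\tX=\spec_Y\bigoplus_{m\in\sigma^\vee_M}\OO_Y(\DD(m))\chi^m,\qquad A=H^0(\tX,\OO_{\tX}),\qquad X=\spec A\,.$$
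Then $\tX$ and $X$ are $\TT$-varieties of dimension $n+\dim Y$, and the natural morphism $\varphi:\tX\to X$ is proper and birational. Every affine $\TT$-variety is of this form.
\end{theorem}

We keep this notation. We let $c=\dim Y$ and $d=n+c$, we denote the projections by $\pi:\tX\to Y$ and $\gamma:X\to Y_0$, and we put
$$\RR^q=R^q\varphi_*\OO_{\tX}\,.$$
Thus $\RR^0=\OO_X$. If $\operatorname{char}k=0$ and $\DD$ is smooth, then $\RR^q=R^q\psi_*\OO_Z$ for every desingularization $\psi:Z\to X$, see \cite[Lemmas 2.3 and 2.7]{Lie09}.

The next lemma is well known.

\begin{lemma}\label{canonical}
If $\DD$ is smooth, then $\tX$ is Cohen-Macaulay and
$$\pi_*\omega_{\tX}=\bigoplus_{m\in M\cap\relint\sigma^\vee}\OO_Y(K_Y+\lceil\DD(m)\rceil)\,.$$
\end{lemma}

\begin{proof}
Choose local coordinates $y_1,\dots,y_c$ on $Y$ in which $\DD(m)=\sum h_i(m)\{y_i=0\}$. Over this chart $\tX$ is \'etale over the toric variety with monomials $y^a\chi^m$, where $m\in\sigma^\vee_M$ and $a_i+h_i(m)\geq0$; see \cite[Example 2.5]{LS13} and \cite[\S3]{MN26}. A toric variety is Cohen-Macaulay, and its canonical module is spanned by the interior monomials times the invariant volume form. A monomial is interior when $m\in\relint\sigma^\vee$ and $a_i+h_i(m)>0$ for all $i$. The last inequality is equivalent to $a_i-1+\lceil h_i(m)\rceil\geq0$.
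\end{proof}

\subsection{Faces and GIT quotients}

A quasifan is defined like a fan, except that its cones may contain lines. We call a quasifan $\Lambda$ with support $|\Lambda|\subseteq\sigma^\vee$ \emph{adapted} if $m\mapsto\DD(m)$ is linear on each of its cones. An example with support $\sigma^\vee$ is the \emph{normal quasifan} of $\DD$, the coarsest common refinement of the normal quasifans of the $\Delta_D$.

Let $\Lambda$ be adapted, $\lambda\in\Lambda$ and $u\in M\cap\relint\lambda$. The face $\Delta_D^\lambda$ of $\Delta_D$ on which $u$ is minimal depends only on $\lambda$. For $m\in\sigma^\vee-\lambda$ we put
\begin{equation}\label{face}
\DD_\lambda(m)=\sum_D\min\langle m,\Delta_D^\lambda\rangle\cdot D=\DD(m+ju)-\DD(ju),\qquad j\gg0\,.
\end{equation}
For $m\in M$ we let $\LL_\lambda(m)=\OO_Y(\DD_\lambda(m))$ if $m\in\sigma^\vee-\lambda$, and $\LL_\lambda(m)=0$ otherwise. If $\mu$ is a face of $\lambda$, then $\LL_\mu(m)\subseteq\LL_\lambda(m)$.

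The semiample divisor $\DD(u)$ defines a contraction
$$\theta_\lambda:Y\to Y_\lambda=\operatorname{Proj}\bigoplus_{j\geq0}A_{ju}\,.$$
The degree of $\DD(\cdot)$ on a complete curve is linear and nonnegative on $\lambda$. So the curve is contracted if and only if this degree vanishes on all of $\lambda$. Hence $\theta_\lambda$ depends only on $\lambda$, and for a face $\mu$ of $\lambda$ we have $\theta_\mu=\theta_{\mu\lambda}\circ\theta_\lambda$ with a unique $\theta_{\mu\lambda}:Y_\lambda\to Y_\mu$.

Let $X_\lambda$ be the union of the open sets $X_f$ with $f\in A_{ju}$, $j\geq1$. The GIT quotient $\gamma_\lambda:X_\lambda\to Y_\lambda$ is an affine morphism, and $\gamma_\lambda\circ\varphi=\theta_\lambda\circ\pi$ on $\tX_\lambda=\varphi^{-1}(X_\lambda)$.

\begin{lemma}\label{semistable}
We have $\tX_\lambda=\spec_Y\bigoplus_{m\in M}\LL_\lambda(m)\chi^m$. In particular $X_\lambda$ depends only on $\lambda$, and $X_\lambda\subseteq X_\mu$ if $\mu$ is a face of $\lambda$.
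\end{lemma}

\begin{proof}
Replacing $u$ by a multiple, we may assume that $\DD(u)$ is Cartier and base point free. Let $V\subseteq Y$ be an affine open set on which some $f\in A_u$ generates $\OO_Y(\DD(u))$. Over $V$ every element of $A_{ju}$ is a multiple of $f^j$, so $\tX_\lambda\cap\pi^{-1}(V)=\pi^{-1}(V)_f$. The degree $m$ part of its coordinate ring is the union of the spaces $H^0(V,\OO_Y(\DD(m+ju)-\DD(ju)))$ over all $j\geq0$ with $m+ju\in\sigma^\vee$. By \eqref{face} this is $H^0(V,\LL_\lambda(m))$. The remaining assertions follow because $\varphi$ is surjective.
\end{proof}

The \emph{orbit cone} $w(x)$ of a point $x\in X$, closed or not, is generated by the degrees of the homogeneous functions not vanishing at $x$. It is polyhedral, since it suffices to use homogeneous generators of $A$. By Lemma \ref{semistable},
\begin{equation}\label{orbitcone}
x\in X_\lambda\iff w(x)\cap\relint\lambda\neq\emptyset\iff\lambda\subseteq w(x)\,.
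\end{equation}
For a closed point $y\in Y_0$ we let $O_y$ be the unique closed orbit in $\gamma^{-1}(y)$.

\begin{lemma}\label{closed}
Let $x\in\gamma^{-1}(y)$. Then $w(x)$ is a linear subspace if and only if $x\in O_y$. This subspace is the same for all $x\in O_y$, and its dimension is $\dim O_y$.
\end{lemma}

\begin{proof}
The degree zero part of $\bar A=A/\mathfrak m_yA$ is $k$. So the homogeneous nonunits generate the largest proper homogeneous ideal of $\bar A$, which is the ideal of $O_y$. The quotient is the group algebra of the lattice $L$ of degrees of homogeneous units. Thus $w(x)=L_\QQ$ for $x\in O_y$.

Conversely, let $w(x)$ be linear and let $f$ be homogeneous with $f(x)\neq0$. There are $j\geq1$ and a homogeneous $g$ with $g(x)\neq0$ such that $f^jg$ has degree zero. So $f$ is a unit in $\bar A$, and $x\in O_y$.
\end{proof}

\subsection{Cohomology over a quasifan}

A \emph{system} $\FF$ on $(Y_\lambda)_{\lambda\in\Lambda}$ consists of sheaves $\FF_\lambda$ on $Y_\lambda$ and of maps $\FF_\mu\to\theta_{\mu\lambda*}\FF_\lambda$, for $\mu$ a face of $\lambda$, compatible with composition. We orient the cones of $\Lambda$, which gives an incidence number $\pm1$ for each facet of each cone.

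\begin{definition}
Let $B\subseteq Y_0$ be closed. The subscript $B$ will denote supports in the preimage of $B$. Let $\Gd^\bullet$ be the Godement flasque resolution, which is functorial in the space and in the sheaf. We define $\HH^i_B(\Lambda,\FF)$ as the total cohomology of the double complex with terms
$$\bigoplus_{\dim\lambda=p}\Gamma_B(Y_\lambda,\Gd^j\FF_\lambda)\,.$$
The differential in $p$ is the sum of the structure maps multiplied by the incidence numbers.
\end{definition}

There is a spectral sequence
\begin{equation}\label{ss}
E_1^{p,j}=\bigoplus_{\dim\lambda=p}H^j_B(Y_\lambda,\FF_\lambda)\ \Longrightarrow\ \HH_B^{p+j}(\Lambda,\FF)\,.
\end{equation}
For $q\geq0$ and $m\in M$ we consider the system of coherent sheaves
$$\FF^q_\lambda(m)=R^q\theta_{\lambda*}\LL_\lambda(m)\,.$$
Its structure maps come from the inclusions $\LL_\mu(m)\subseteq\LL_\lambda(m)$ and the natural maps $R^q\theta_{\mu*}\to\theta_{\mu\lambda*}R^q\theta_{\lambda*}$. If $Y$ is projective, then $Y_0$ is a point. For $B=Y_0$ and these systems, the terms of \eqref{ss} are then ordinary cohomology groups of finite dimension.

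\section{Local cohomology of $\TT$-varieties}

In this section $\DD$ is an arbitrary proper polyhedral divisor, unless stated otherwise.

\subsection{Higher direct images}

The following theorem is our main result.

\begin{theorem}\label{main}
Let $\Lambda$ be an adapted quasifan and let $B\subseteq Y_0$ be closed. Let $F\subseteq X$ and $e\geq0$ be as in one of the following cases.
\begin{enumerate}[$(i)$]
\item $|\Lambda|$ is a pointed convex cone, $F$ is the common zero set in $\gamma^{-1}(B)$ of the homogeneous functions with degree in $|\Lambda|\setminus\{0\}$, and $e=0$.
\item $|\Lambda|=\sigma^\vee$, $B$ is a closed point $y$, $F=O_y$, and $e=\dim O_y$.
\end{enumerate}
Then for all $i$ and $q$ there is an isomorphism of $M$-graded vector spaces
$$H_F^{i-e}(X,\RR^q)\simeq\bigoplus_{m\in M}\HH^i_B(\Lambda,\FF^q(m))\,.$$
\end{theorem}

\begin{proof}
For a locally closed subset $V\subseteq X$ let $\ZZ_V$ be the constant sheaf on $V$ extended by zero. Put $V_\lambda=X_\lambda\cap\gamma^{-1}(B)$. If $\mu$ is a face of $\lambda$, then $V_\lambda$ is open in $V_\mu$. So the incidence numbers define a chain complex of sheaves on $X$ with terms
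$$\mathscr P_p=\bigoplus_{\dim\lambda=p}\ZZ_{V_\lambda}\,.$$

We claim that $\mathscr P_\bullet$ is quasi-isomorphic to $\ZZ_F[e]$. It vanishes outside $\gamma^{-1}(B)$. By \eqref{orbitcone}, its stalk at $x\in\gamma^{-1}(B)$ is the cellular chain complex of a quasifan with support $w(x)\cap|\Lambda|$. This complex computes the Borel-Moore homology of the corresponding real convex cone. If the cone is a linear subspace, the homology is $\ZZ$, in degree equal to the dimension. Otherwise the cone is homeomorphic to a closed half-space and the homology is zero.

In case $(i)$ the cone is a subspace exactly when it is $\{0\}$, that is, when $x\in F$. In case $(ii)$ we use Lemma \ref{closed}. In both cases $\mathscr P_\bullet$ is exact outside the closed set $F$, and its restriction to $F$ is a constant complex with homology $\ZZ$ in degree $e$. This proves the claim.

The functor $\operatorname{Hom}(\ZZ_{V_\lambda},-)$ equals $\Gamma_B(X_\lambda,-)$, and flasque sheaves are acyclic for it. Therefore
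$$H^{i-e}_F(X,\RR^q)=\operatorname{Ext}^i(\mathscr P_\bullet,\RR^q)$$
is the $i$-th total cohomology of the double complex $\bigoplus_{\dim\lambda=p}\Gamma_B(X_\lambda,\Gd^j\RR^q)$.

Put $\mathscr G_\lambda=\gamma_{\lambda*}(\RR^q|_{X_\lambda})$. These sheaves form a system on $(Y_\lambda)$. Since $\gamma_\lambda$ is affine and $\RR^q$ is coherent, the natural maps
$$\Gamma_B(Y_\lambda,\Gd^\bullet\mathscr G_\lambda)\to\Gamma_B(X_\lambda,\Gd^\bullet\RR^q)$$
are quasi-isomorphisms. Hence $H^{i-e}_F(X,\RR^q)\simeq\HH^i_B(\Lambda,\mathscr G)$. As $\gamma_\lambda$ and $\pi|_{\tX_\lambda}$ are affine, Lemma \ref{semistable} gives
$$\mathscr G_\lambda=R^q(\gamma_\lambda\circ\varphi)_*\OO_{\tX_\lambda}=R^q(\theta_\lambda\circ\pi)_*\OO_{\tX_\lambda}=\bigoplus_{m\in M}\FF^q_\lambda(m)\,.$$
This is an isomorphism of systems, because on both sides the structure maps are induced by restriction from $\tX_\mu$ to $\tX_\lambda$.

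Cohomology with supports commutes with direct sums on a noetherian space, so we obtain the required isomorphism. Every step commutes with the action of $\TT(k)$, and so the grading is preserved.
\end{proof}

\begin{remark}
For $\Lambda=\{0\}$, $B=Y_0$ and $i=0$ we have $F=X$, and the theorem reduces to \eqref{liendo}.
\end{remark}

The rationality criterion deduced from \eqref{liendo} involves infinitely many weights. The Koszul argument behind Castelnuovo-Mumford regularity shows that an explicit finite set is enough. Let $\Lambda$ be an adapted simplicial fan with support $\sigma^\vee$. On each ray $\rho$ choose a nonzero $u_\rho\in M$ such that $\DD(u_\rho)$ is integral and base point free. If $m=\sum x_\rho u_\rho$, where $\rho$ runs over the rays of a cone containing $m$, put $\nu(m)=\sum\fl{x_\rho}$.

\begin{proposition}\label{finite}
Let $\operatorname{char}k=0$ and let $\DD$ be smooth. Then $X$ has rational singularities if and only if $H^i(Y,\OO_Y(\DD(m)))=0$ for $1\leq i\leq c$ and the finitely many $m\in\sigma_M^\vee$ with $\nu(m)\leq c-i$.
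\end{proposition}

\begin{proof}
By \eqref{liendo} it suffices to deduce the vanishing for all $m$. We use induction on $\nu(m)$. Let $1\leq i\leq c$ and $\nu(m)\geq s=c-i+1$, and let $\lambda\in\Lambda$ contain $m$. Choose $u_1,\dots,u_s$ among the $u_\rho\in\lambda$, with repetitions allowed, so that $m-\sum u_j\in\lambda$.

General sections of the $\OO_Y(\DD(u_j))$ cut out a complete intersection $W\subseteq Y$, which is empty or of dimension $i-1$. Its Koszul complex resolves $\mathscr I_W\otimes\OO_Y(\DD(m))$ by sums of sheaves $\OO_Y(\DD(m-\sum_{j\in J}u_j))$ with $J\neq\emptyset$. By induction these have no higher cohomology. So $H^i(Y,\OO_Y(\DD(m)))$ injects into the $i$-th cohomology of a sheaf on $W$, which is zero.
\end{proof}

\subsection{Cohen-Macaulay singularities}

We now read off the depth from Theorem \ref{main}. The depth of the zero module is $\infty$.

\begin{theorem}\label{depth}
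Let $\Lambda$ be the normal quasifan of $\DD$, let $y\in Y_0$ and $x\in O_y$ be closed points, and let $q\geq0$. Then
$$\depth\RR^q_x=\inf\{i:\HH^i_y(\Lambda,\FF^q(m))\neq0\text{ for some }m\in M\}\,.$$
The variety $X$ is Cohen-Macaulay if and only if $\HH^i_y(\Lambda,\FF^0(m))=0$ for all $i<d$, all $m\in M$ and all closed points $y\in Y_0$.
\end{theorem}

\begin{proof}
Let $\mathfrak n$ be the ideal of $O_y$, let $e=\dim O_y$, and put $G=H^0(X,\RR^q)$. Every nonzero homogeneous element of $A/\mathfrak n$ is a unit, so the graded modules $\operatorname{Ext}_A^j(A/\mathfrak n,G)$ are free over $A/\mathfrak n$. This ring is regular of dimension $e$. The change of rings spectral sequence therefore gives
$$\operatorname{Ext}_A^{j+e}(k(x),G)=\operatorname{Ext}^e_{A/\mathfrak n}\big(k(x),\operatorname{Ext}^j_A(A/\mathfrak n,G)\big)\,,$$
and this vanishes if and only if $\operatorname{Ext}^j_A(A/\mathfrak n,G)$ does. Hence $\depth G_x=e+\inf\{j:H^j_{\mathfrak n}(G)\neq0\}$, and the formula follows from Theorem \ref{main}$(ii)$.

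The non-Cohen-Macaulay locus of $X$ is closed and $\TT$-stable, so it is empty or contains a closed orbit. Thus the criterion is the case $q=0$ of the formula.
\end{proof}

\begin{example}
Let $Y$ be projective of positive dimension, $\sigma=\QQ_{\geq0}$ and $\DD(m)=mD$ with $D$ ample. The two quotients are a point and $Y$. By \eqref{ss} the criterion says that $H^j(Y,\OO_Y(mD))=0$ for $0<j<c$ and all $m\in\ZZ$. This is the criterion of \cite{Wat81}.
\end{example}

\subsection{Curves and projective spaces}

If $Y$ is an affine curve, then $X=\tX$ is Cohen-Macaulay by Lemma \ref{canonical}. In this subsection $Y$ is a smooth projective curve or $\PP^c$ with $c\geq1$, and $\DD$ is smooth. This includes all the remaining $\TT$-varieties of complexity one. There is a unique closed orbit $O$, and we put $e=\dim O$.

We call a face $\tau$ of $\sigma^\vee$ \emph{flat} if $\deg\DD(u)=0$ for all $u\in\tau$. Flat faces have dimension at most $n-1$. For $m\in M$ we define a complex $C^\bullet(m)$ by
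$$C^p(m)=\bigoplus_{\tau\text{ flat},\ \dim\tau=p}H^c(Y,\LL_\tau(m))\,.$$
The differential is induced by the inclusions of the sheaves $\LL_\tau(m)$, multiplied by the incidence numbers.

\begin{theorem}\label{curve}
For every $m\in M$ we have
\begin{align*}
H_O^{i-e}(X,\RR^c)_m&\simeq H^i(C^\bullet(m))&&\text{for all }i\,,\\
H^{i-e}_O(X,\OO_X)_m&\simeq H^{i-c-1}(C^\bullet(m))&&\text{for }i<d\,.
\end{align*}
In particular, $X$ is Cohen-Macaulay if and only if $H^p(C^\bullet(m))=0$ for all $p\leq n-2$ and all $m\in M$.
\end{theorem}

\begin{proof}
The maximal cones of the normal quasifan $\Lambda$ are the domains of linearity of the concave function $\deg\DD(\cdot)\geq0$. The zero set of such a function is a union of faces of $\sigma^\vee$. It follows that the cones of $\Lambda$ on which it vanishes are exactly the flat faces. For these cones $Y_\lambda$ is a point. For all others $\theta_\lambda$ is an isomorphism, so $\FF^c_\lambda(m)=0$. The first formula now follows from Theorem \ref{main} and \eqref{ss}.

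For interior $m$ the divisor $\lceil\DD(m)\rceil$ has positive degree. So the sheaves in Lemma \ref{canonical} have no higher cohomology, and $R^j\varphi_*\omega_{\tX}=0$ for $j>0$. Duality for $\varphi$ \cite{Har66} gives
$$R\varphi_*\OO_{\tX}\simeq R\mathscr{H}om(\varphi_*\omega_{\tX},\omega_X^\bullet[-d])\,.$$
Here $\omega_X^\bullet[-d]$ is represented by a complex whose $j$-th term is the sum of the injective hulls of the residue fields at the points of codimension $j$. Hence $H^j_O(X,R\varphi_*\OO_{\tX})=0$ for $j<d-e$.

We have $\RR^q=0$ for $q\neq0,c$, since line bundles on $Y$ have no cohomology in these degrees. The triangle $\OO_X\to R\varphi_*\OO_{\tX}\to\RR^c[-c]$ then yields $H^j_O(X,\OO_X)\simeq H_O^{j-c-1}(X,\RR^c)$ for $j<d-e$. This is the second formula. The criterion follows from Theorems \ref{main} and \ref{depth}.
\end{proof}

Let $Y$ be a curve. If $\dim\sigma<n$, then $C^0(m)=0$. If $\dim\sigma=n$ and $m\in\sigma_M^\vee$, Serre duality shows that $H^0(C^\bullet(m))=0$ if and only if
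\begin{equation}\label{span}
H^0(Y,K_Y-\fl{\DD(m)})=\sum_{\rho\text{ flat ray}}H^0(Y,K_Y-\fl{\DD_\rho(m)})\,.
\end{equation}
For $n=2$ this is the whole criterion.

\begin{corollary}
A threefold given by a proper polyhedral divisor on a projective curve is Cohen-Macaulay if and only if either $\dim\sigma=1$, or $\dim\sigma=2$ and \eqref{span} holds for all $m\in\sigma^\vee_M$.
\end{corollary}

Finally let $Y=\PP^1$. Let $\Sigma_m$ be the set of flat faces $\tau$ for which $\LL_\tau(m)$ is a line bundle of degree at most $-2$. A face lying between two members of $\Sigma_m$ belongs to $\Sigma_m$. So the signed inclusions define a complex of vector bundles
$$\cK^p(m)=\bigoplus_{\tau\in\Sigma_m,\ \dim\tau=p}\LL_\tau(m)\,.$$
We denote its cohomology sheaves by $\cH^p(m)$.

\begin{corollary}\label{line}
Let $Y=\PP^1$. Then $X$ is Cohen-Macaulay if and only if for every $m\in M$ the following hold.
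\begin{enumerate}[$(i)$]
\item For $p\leq n-2$ the sheaf $\cH^p(m)$ is a direct sum of copies of $\OO_{\PP^1}(-1)$.
\item $H^0(\PP^1,\cH^{n-1}(m))=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $H^0(\cK^p(m))=0$ and $H^1(\cK^p(m))=C^p(m)$. The two hypercohomology spectral sequences give, for every $p\in\ZZ$, an exact sequence
\begin{equation}\label{hyper}
0\to H^1(\cH^p(m))\to H^p(C^\bullet(m))\to H^0(\cH^{p+1}(m))\to0\,.
\end{equation}
The coherent sheaves on $\PP^1$ without cohomology are the sums of copies of $\OO_{\PP^1}(-1)$. Now apply Theorem \ref{curve}.
\end{proof}

\section{Rational $\TT$-varieties of complexity one}

In this section $Y=\PP^1$, and we study how the Cohen-Macaulay property depends on the support of $\DD$. For $r\geq3$ let $M_{0,r}$ be the set of $t=(t_4,\dots,t_r)\in k^{r-3}$ such that the points
$$z_1=\infty,\quad z_2=0,\quad z_3=1,\quad z_4=t_4,\quad\dots,\quad z_r=t_r$$
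are distinct. A \emph{datum of type $(d,r)$} consists of a pointed cone $\sigma\subseteq N_\QQ$, where $N$ has rank $n=d-1$, and of $\sigma$-polyhedra $\Delta_1,\dots,\Delta_r$ with $\sum\Delta_i\subsetneq\sigma$. The last condition says that $\DD=\sum\Delta_i\cdot[z_i]$ is proper. So each $t\in M_{0,r}$ gives a $d$-dimensional $\TT$-variety $X_t$. We put
$$U=\{t\in M_{0,r}:X_t\text{ is Cohen-Macaulay}\}\,.$$

\begin{theorem}\label{moduli}
The following hold.
\begin{enumerate}[$(i)$]
\item For every datum there is $f\in\ZZ[t_4,\dots,t_r]$ such that $U=\{f\neq0\}$.
\item If $d\leq3$, or $r\leq4$, or $d=4$ and $r\leq6$, then $U=\emptyset$ or $U=M_{0,r}$.
\item For each $r\geq7$ the data of type $(4,r)$ give only finitely many sets $U$. One of them is $\{t_4\neq t_5t_6\}$.
\item Let $d\geq5$ and $r\geq5$. For every $f\in\ZZ[t_4,\dots,t_r]$ there is a datum of type $(d,r)$, independent of $k$, such that $U=\{f\neq0\}$.
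\end{enumerate}
\end{theorem}

The proof occupies the rest of the paper. Let $S_b$ be the space of forms of degree $b$ in $x_0,x_1$, so that $S_b=0$ for $b<0$. Put $\ell_1=x_0$ and $\ell_i=x_1-z_ix_0$ for $i\geq2$. We identify a divisor $a=\sum a_i[z_i]$ with its vector of coefficients. If $a$ is integral we write $\ell^a=\prod\ell_i^{a_i}$.

The vectors $\DD_\tau(m)$, the sets $\Sigma_m$ and the numbers $\dim C^p(m)$ do not depend on $t$. If $\tau$ is flat and $m\in\sigma^\vee-\tau$, then \eqref{face} gives
\begin{equation}\label{bound}
\deg\DD_\tau(m)\geq0\,,\qquad\text{and so}\qquad\deg\fl{\DD_\tau(m)}\geq1-r\,.
\end{equation}

\subsection{Restrictions on the Cohen-Macaulay locus}

\begin{lemma}\label{top}
The dimension of $H^{n-1}(C^\bullet(m))$ does not depend on $t$.
\end{lemma}

\begin{proof}
Give the facets of $\sigma^\vee$ the boundary orientation. By Serre duality, the dual space consists of the families of rational differentials $\eta_\tau$, indexed by the facets, with the following properties. First, $\eta_\tau\in H^0(K_Y-\fl{\DD_\tau(m)})$ if $\tau\in\Sigma_m$, and $\eta_\tau=0$ otherwise. Second, $\eta_\tau=\eta_{\tau'}$ if $\tau\cap\tau'$ is an $(n-2)$-dimensional member of $\Sigma_m$.

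Hence the dual space is a direct sum of spaces $H^0(K_Y-\max_{\tau\in I}\fl{\DD_\tau(m)})$, for certain sets $I$ of facets which do not depend on $t$. On $\PP^1$ the dimension of such a space is determined by the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}$(i)$]
Let $k_0$ be the prime field and let $R$ be the coordinate ring of $M_{0,r}$ over $k_0$. It is a localization of $k_0[t_4,\dots,t_r]$. We regard the $z_i$ as disjoint sections of $\PP^1_R$, so that $\cK^\bullet(m)$ becomes a complex on $\PP^1_R$.

Multiplication by $\ell^a$ identifies $\OO(a)$ with $\OO(\deg a)$. By \eqref{bound}, the summands of $\cK^\bullet(m)$ become sheaves $\OO(j)$ with $1-r\leq j\leq-2$. The maps between them become monomials in the $\ell_i$ of degree at most $r-3$, up to sign. So only finitely many complexes occur, up to isomorphism, as $m$ varies.

Fix $i$ and remove the sections $z_j$ with $j\neq i$. What remains is an open subset of $\mathbb A^1_R$, with coordinate $\ell_i/\ell_j$ for any $j\neq i$. On it $\cK^\bullet(m)$ is the pull-back of a complex on $\mathbb A^1_{k_0}$. These open sets cover $\PP^1_R$. Hence the sheaves $\cH^p(m)$ are flat over $R$, and their formation commutes with passing to a fiber.

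In particular $\chi(\cH^{n-1}(m))$ is independent of $t$. So is $h^1(\cH^{n-1}(m))$, by \eqref{hyper} and Lemma \ref{top}. Thus condition $(ii)$ of Corollary \ref{line} holds for all $t$ or for none.

By cohomology and base change \cite[\S5]{Mum70}, the cohomology of $\cH^p(m)$ on all fibers is computed by a map $F^0\to F^1$ of finitely generated projective $R$-modules. Condition $(i)$ of Corollary \ref{line} says that this map is invertible at $t$. If the ranks differ, this never happens. Otherwise it happens where the determinant is nonzero, and the determinant is an element of $R$ because $\operatorname{Pic}R=0$. It remains to multiply the finitely many determinants and clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}$(ii)$]
\emph{The case $d\leq3$.} The complex $C^\bullet(m)$ lies in degrees $n-2$ and $n-1$, and its Euler characteristic is independent of $t$. By Lemma \ref{top} the dimensions of both cohomology groups are independent of $t$, and Theorem \ref{curve} applies.

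\smallskip
\emph{The case $r\leq4$.} Since $M_{0,3}$ is a point we may assume that $r=4$. Write $D<a$ if the inequality is strict in all four coefficients. For $a\in\ZZ^4$ let $G(m,a)$ be the complex whose basis consists of the flat faces $\tau$ with $m\in\sigma^\vee-\tau$ and $\DD_\tau(m)<a$. It is graded by dimension, and its differential is given by the incidence numbers. Put $G_s(m)=\bigoplus_{\deg a=s}G(m,a)$. We will show that $X_t$ is Cohen-Macaulay if and only if
\begin{equation}\label{four}
H^p(G_2(m))=0\qquad\text{for all }p\leq n-2\text{ and }m\in M\,.
\end{equation}
This condition does not involve $t$.

Let $V=\{v\in k^4:\sum v_i\ell_i=0\}$. For $D\in\QQ^4$ with $\deg D\geq0$ consider the sequence
$$0\to\bigoplus_{D<a,\ \deg a=1}V\to\bigoplus_{D<a,\ \deg a=2}k\,\epsilon_a\to H^0(K_Y-\fl{D})\to0\,.$$
The first map sends $v$ in the summand $a$ to $\sum v_i\epsilon_{a+[z_i]}$. The second sends $\epsilon_a$ to $\prod\ell_i^{a_i-1}(x_0dx_1-x_1dx_0)$. We have $\deg\fl{D}\geq-3$. If this degree is $-3$ the sequence is $0\to V\to k^4\to S_1\to0$. If it is $-2$ the sequence is $0\to0\to k\to k\to0$, and otherwise all its terms vanish. So it is exact. It is also compatible with the inclusions induced by $D\leq D'$. Dualizing, we obtain an exact sequence of complexes
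$$0\to C^\bullet(m)\to G_2(m)\to G_1(m)\otimes V^*\to0\,.$$
Since $G(m,a)=G(2m,2a)$, the complex $G_1(m)$ is a direct summand of $G_2(2m)$. Hence \eqref{four} implies that $X_t$ is Cohen-Macaulay.

Conversely, let $X_t$ be Cohen-Macaulay, and suppose that $H^p(G_2(m))\neq0$ with $p\leq n-2$. This group injects into $H^p(G_1(m))\otimes V^*$, so $H^p(G_2(2m))\neq0$. By iteration, for every power $j$ of $2$ there is $a$ of degree $2$ with $H^p(G(jm,a))\neq0$.

For $D$ of degree zero let $G_D$ be the complex spanned by the flat faces with $\DD_\tau(m)=D$. Take $j$ large. If $j\DD_\tau(m)<a$, then $\deg\DD_\tau(m)=0$, and the coefficients of $a-j\DD_\tau(m)$ lie between $0$ and $2$. So all such $\tau$ have the same divisor $\DD_\tau(m)=D'$, and $G(jm,a)=G_{D'}$. On the other hand, faces with $\deg\DD_\tau(m)>0$ contribute nothing to $C^\bullet(jm)$, and incident faces with $\deg\DD_\tau(m)=0$ have the same divisor. Thus
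$$C^\bullet(jm)=\bigoplus_{\deg D=0}G_D\otimes H^1(\PP^1,\OO(jD))\,.$$
As $\deg\fl{jD'}\leq\deg a-4=-2$, we get $H^p(C^\bullet(jm))\neq0$. This contradicts Theorem \ref{curve}.

\smallskip
\emph{The case $d=4$.} For the moment let $r$ be arbitrary, and assume that $U\neq\emptyset$. By Lemma \ref{top} the number $h^0(C^\bullet(m))-h^1(C^\bullet(m))$ is independent of $t$, so it is zero. Hence $t\in U$ if and only if $H^0(C^\bullet(m))=0$ for all $m$. If $\dim\sigma<3$ this always holds. Otherwise it means that \eqref{span} holds for all $m\in\sigma_M^\vee$. Put
$$b(m)=-2-\deg\fl{\DD(m)}\leq r-3\,,\qquad E_\rho(m)=\fl{\DD_\rho(m)}-\fl{\DD(m)}\geq0\,.$$
Then \eqref{span} reads
\begin{equation}\label{monomials}
S_{b(m)}=\sum_{\rho\text{ flat ray}}\ell^{E_\rho(m)}S_{b(m)-\deg E_\rho(m)}\,.
\end{equation}
If $b(m)\leq1$ this condition is independent of $t$.

Now let $r\leq6$ and $b(m)\geq2$. For $j\geq1$ we have
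$$b((j+1)m)\geq b(jm)+b(m)+2-r\geq b(jm)-2\,,$$
and $b(jm)\leq-2$ whenever $j\DD(m)$ is integral. So $b(jm)\in\{0,1\}$ for some $j$. Since $U\neq\emptyset$, condition \eqref{monomials} holds for $jm$. This forces the existence of flat rays $\rho,\rho'$, possibly equal, and of indices $i\neq i'$ with $E_\rho(jm)\leq[z_i]$ and $E_{\rho'}(jm)\leq[z_{i'}]$. The identity $\fl{x}=\fl{\fl{jx}/j}$ gives the same inequalities for $m$. As $\ell_iS_{b-1}+\ell_{i'}S_{b-1}=S_b$ for $b\geq1$, condition \eqref{monomials} holds for $m$ at every $t$. Thus $U=M_{0,r}$.
\end{proof}

\subsection{Construction of polyhedral divisors}

Let $n\in\{3,4\}$ and let $\BB$ be a closed ball of dimension $n-1$ with triangulated boundary. A \emph{labelling} is an upper semicontinuous map $E:\BB\to\ZZ_{\geq0}^r$ which is zero in the interior and constant on each open simplex of $\partial\BB$, and each of whose coordinates vanishes somewhere on $\partial\BB$. Given $b\geq0$ and $t\in M_{0,r}$, let $\cW_t$ be the subsheaf of the constant sheaf $S_b$ on $\BB$ whose stalk at $x$ consists of the forms divisible by $\ell^{E(x)}$.

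\begin{proposition}\label{realize}
Let $E$ be a labelling and let $r\geq2b+3$. There is a datum of type $(n+1,r)$, independent of $k$, such that $X_t$ is Cohen-Macaulay if and only if $H^j(\BB,\cW_t)=0$ for all $j>0$.
\end{proposition}

\begin{proof}
Every triangulation of a circle or of a $2$-sphere is the boundary complex of a lattice polytope. For the sphere this is Steinitz' theorem \cite[Lecture 4]{Zie95}. So we may identify $\BB$ with a lattice polytope $P$ in $(n-1)$-space whose boundary complex is the barycentric subdivision of the given triangulation. Below, $v$ denotes a vertex of $P$ and $Q$ a nonempty face, possibly $P$ itself. On the relative interior of $Q$ the labelling equals $E_Q=\min_{v\in Q}E(v)$. We let $W_Q$ be the stalk of $\cW_t$ there. If $Q\neq P$, then $Q$ is a simplex and the labels of its vertices are totally ordered.

\smallskip
\emph{The datum.} Put $D_0=-(b+2)[z_1]+\frac34\sum_{i=1}^r[z_i]$. Then $\deg\fl{D_0}=-b-2$. For $j=2,3,4,5$ the number $\deg\fl{jD_0}$ is at least $-1$, $b$, $2b+1$, $b-1$, respectively. Since $4D_0$ is integral of positive degree, we get
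\begin{equation}\label{onlyone}
\deg\fl{jD_0}\geq-1\qquad\text{for all integers }j\geq0,\ j\neq1\,.
\end{equation}
Let $\delta=\frac1r\deg D_0>0$, let $\alpha=D_0-\delta\sum[z_i]$, and let $a_{iv}=\delta+E_i(v)$. Note that $\deg\alpha=0$. Choose an integer $\kappa>0$ such that $\kappa\alpha$ is integral and $(1+\kappa)\delta\geq a_{iv}$ for all $i$ and $v$. In $N=\ZZ^{n-1}\times\ZZ$ put $\hat v=(\kappa v,1)$, let $\sigma$ be the cone spanned by the $\hat v$, and let
$$\Delta_i=(0,\alpha_i)+\operatorname{conv}\{a_{iv}\hat v\}_v+\sigma\,.$$
The sum of the $\Delta_i$ lies in $\sigma\setminus\{0\}$ and meets every ray of $\sigma$. So this is a datum, and all proper faces of $\sigma^\vee$ are flat. They are dual to the faces $Q$, the one dual to $Q$ having dimension $n-1-\dim Q$. We index them by $Q$, and we grade the dual complex $C^\bullet(m)^*$ by $\dim Q$. By Theorem \ref{curve}, $X_t$ is Cohen-Macaulay if and only if all these dual complexes are exact in positive degrees.

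\smallskip
\emph{The complexes.} Let $m=(u,h)\in\ZZ^{n-1}\times\ZZ$ and put $j=\min_{v\in Q}\langle m,\hat v\rangle$. Then $j\equiv h\pmod\kappa$. If $j<0$, then $\LL_Q(m)=0$. If $j\geq0$, then
$$\DD_Q(m)=h\alpha+\sum_i\min_{v\in Q}\big(a_{iv}\langle m,\hat v\rangle\big)[z_i]\ \geq\ (h-j)\alpha+jD_0\,,$$
and $(h-j)\alpha$ is principal. By \eqref{onlyone}, the face $Q$ contributes to $C^\bullet(m)$ only if $j=1$.

So we may assume that $h\equiv1\pmod\kappa$. Then $\langle m,\hat v\rangle=1+\kappa g(v)$ for an integral affine function $g$, and $j=1$ means that $\min_Qg=0$. For such a face put $Q'=Q\cap\{g=0\}$. By the choice of $\kappa$,
$$\DD_Q(m)=(h-1)\alpha+D_0+E_{Q'}\,.$$
The principal divisor $(h-1)\alpha$ is the same for all $Q$. Serre duality therefore gives
$$C^\bullet(m)^*\simeq\bigoplus_{\min_Qg=0}W_{Q'}\,,$$
where the differential consists of the signed inclusions. We distinguish three cases.

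Suppose that $g$ is positive somewhere on $P$. Filter the complex by $\dim Q'$. The associated graded complex is a direct sum over the faces $Q'$. Fix one of them. The faces of $P$ containing $Q'$ correspond to the faces of the pointed cone spanned by $P$ modulo the affine span of $Q'$. On this cone $g$ is a linear form. Let $\Pi$ be a cross-section of the cone. The summand of $Q'$ is, up to a shift, $W_{Q'}$ tensored with the augmented cochain complex of the union of the faces of $\Pi$ contained in $\{g>0\}$.

For small $\varepsilon>0$ this union is a deformation retract of the nonempty convex set $\Pi\cap\{g\geq\varepsilon\}$. Indeed, treat the remaining faces in order of decreasing dimension, and project each radially from a relative interior point where $g<\varepsilon$. Hence every summand is exact, and so is $C^\bullet(m)^*$.

Suppose that $g\leq0$ on $P$ and $g\neq0$. Then $P\cap\{g=0\}$ is empty or a simplex, and the sum runs over its faces, with $Q'=Q$. Order its vertices so that $E(v_0)\leq\dots\leq E(v_s)$, and filter by the first vertex of $Q$. The graded piece of $v_i$ is $W_{v_i}$ tensored with the augmented cochain complex of the simplex on $v_{i+1},\dots,v_s$, shifted by one. It is exact for $i<s$ and lies in degree zero for $i=s$. So $C^\bullet(m)^*$ is exact in positive degrees.

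Finally let $g=0$, that is, $m=(0,1)$. Then $C^\bullet(m)^*=\bigoplus_QW_Q$ is the cellular cochain complex of $\cW_t$ on $P$. It computes $H^\bullet(\BB,\cW_t)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}$(iii)$]
We saw above that for $d=4$ a nonempty $U$ is defined by conditions \eqref{monomials}. Each of them says that some set of monomials of degree $b\leq r-3$ in the $\ell_i$ spans $S_b$. For fixed $r$ there are finitely many such conditions, and so finitely many sets $U$.

Now let $\BB$ be a triangle and let $b=2$. Label the open edges by $[z_1]+[z_2]$, $[z_3]+[z_4]$ and $[z_5]+[z_6]$, and the vertices by $[z_1]+\dots+[z_6]$. The cellular complex of $\cW_t$, in degrees $0,1,2$, is
$$0\to k\ell_1\ell_2\oplus k\ell_3\ell_4\oplus k\ell_5\ell_6\to S_2\,.$$
Modulo $\ell_1\ell_2=x_0x_1$, the other two quadrics are $x_1^2+t_4x_0^2$ and $x_1^2+t_5t_6x_0^2$. So the cohomology vanishes if and only if $t_4\neq t_5t_6$. Proposition \ref{realize} applies since $r\geq7$.
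\end{proof}

For the last part we identify $S_1$ with $k^2$ by $a\,x_1-a'x_0\mapsto(a,a')$. The line $k\ell_i$ then has slope $z_i$. Let $\Gamma$ be a finite graph without loops, possibly with multiple edges, whose edges are coloured by $1,\dots,r$. A \emph{drawing} of $\Gamma$ assigns a point of $k^2$ to each vertex, so that the ends of every edge of colour $i$ differ by an element of $k\ell_i$. We call $\Gamma$ \emph{balanced} if it has $s$ vertices and $2s-2$ edges for some $s$.

\begin{lemma}\label{graph}
For every $f\in\ZZ[t_4,\dots,t_r]$ there is a balanced planar coloured graph, independent of $k$, which has a nonconstant drawing at $t\in M_{0,r}$ if and only if $f(t)=0$.
\end{lemma}

\begin{proof}
Start with two vertices joined by an edge of slope $0$. Up to translation, a drawing puts them at $(0,0)$ and $(\xi,0)$, where $\xi\in k$ is arbitrary. A \emph{step} adds a vertex and joins it to two old vertices, possibly equal, by edges of different colours. Every drawing extends uniquely to the new vertex, which is placed at the intersection of two lines.

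From a vertex at $(a,0)$, three steps produce vertices at $(a,t_ia)$, $(t_ia,t_ia)$ and $(t_ia,0)$. From vertices at $(a,0)$ and $(a',0)$, three steps produce $(a',a')$, $(a,a')$ and $(a-a',0)$. So after finitely many steps we obtain a new vertex at $(f(t)\xi,0)$. Join it to the origin by an edge of slope $\infty$. This imposes the equation $f(t)\xi=0$, and the resulting graph is balanced.

It remains to make the graph planar. Represent it in the real plane by simple polygonal arcs with finitely many transversal double crossings. If two edges of different colours cross, make the crossing a vertex, the four pieces keeping their colours. This adds one vertex and two edges. The drawings of the old and the new graph correspond bijectively.

Otherwise all crossings are between edges of the same colour. Follow a crossed edge of colour $i$ from an end $v$ until just after its first crossing, and put a new vertex $v'$ there. Replace the arc from $v$ to $v'$ by two nearby edges whose colours differ from each other and from $i$. These force $v$ and $v'$ to be drawn at the same point, so the drawings are unchanged. Again one vertex and two edges are added. The two new crossings are removed as before.

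In either case the number of crossings drops by one and the graph stays balanced. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}$(iv)$]
Enlarging $N$ by a direct summand multiplies $X_t$ by a torus, so we may assume that $d=5$. Let $\Gamma$ be as in Lemma \ref{graph}. Embed it in the boundary of a $3$-ball $\BB$, and triangulate $\partial\BB$ so that a subdivision of $\Gamma$ is a subcomplex. Label the vertices of $\Gamma$ by $\sum_i[z_i]$, its open edges of colour $i$ by $[z_i]$, and all other points by $0$. Take $b=1$.

The quotient sheaf $S_1/\cW_t$ is supported on $\Gamma$. Its stalk is $S_1$ at the vertices and $S_1/k\ell_i$ along the edges of colour $i$. Its cohomology is computed by the difference map
$$\partial:\bigoplus_{\text{vertices}}S_1\to\bigoplus_{i=1}^r\ \bigoplus_{\text{edges of colour }i}S_1/k\ell_i\,,$$
whose kernel is the space of drawings. Since $\BB$ is contractible,
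$$H^1(\BB,\cW_t)=(\ker\partial)/S_1\,,\qquad H^2(\BB,\cW_t)=\operatorname{coker}\partial\,,$$
and the higher groups vanish. These two spaces have the same dimension because $\Gamma$ is balanced. By Lemma \ref{graph} they vanish if and only if $f(t)\neq0$. Since $r\geq5$, Proposition \ref{realize} completes the proof.
\end{proof}

\begin{example}
Take $d=r=5$ in Theorem \ref{moduli}$(iv)$.
\begin{enumerate}[$(i)$]
\item For $f=t_4+1$ we obtain a family of fivefolds which fail to be Cohen-Macaulay exactly when $z_3,z_4$ are harmonic conjugates with respect to $z_1,z_2$.
\item If $f$ is a product of prime numbers, we obtain five polyhedra in $\QQ^4$ whose $\TT$-varieties fail to be Cohen-Macaulay exactly in those characteristics.
\end{enumerate}
\end{example}

\end{document}
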